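\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Wigner--von Neumann perturbations and a Riccati equation]{Wigner--von Neumann type perturbations of periodic Schr\"odinger operators through a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lukic and Ong proved that oscillatory $L^p$ perturbations of generalized bounded variation preserve the absolutely continuous spectrum of a periodic Schr\"odinger operator. They confined the embedded singular spectrum to an explicit countable set when there are finitely many frequencies, and bounded its Hausdorff dimension in general. We give a short proof of these results under the same hypotheses. Solutions are bounded as soon as one scalar Riccati equation can be solved up to an integrable error, and integrating repeatedly over one period solves it to that accuracy. The same equation produces embedded eigenvalues at the exceptional energies.
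\end{abstract}
\maketitle

\section{Introduction}

This note concerns the half-line equation
\begin{equation}\label{eq}
-u''+(V_0(x)+V(x))u=Eu,\qquad x>0,
\end{equation}
with $V_0$ real, locally integrable and $1$-periodic. Fix any self-adjoint boundary condition at $0$. Let $H$ be the resulting operator on $L^2(0,\infty)$ and $\mu$ its canonical spectral measure. The perturbation is a real function of the form
\begin{equation}\label{V}
V(x)=\sum_{l=1}^\infty c_l\beta_l(x),\qquad \beta_l(x)=e^{-i\phi_lx}\gamma_l(x),\quad \phi_l\in\R,
\end{equation}
where, for an integer $p\ge2$ and some $\mathfrak a\in(0,\frac1{p-1})$,
\begin{enumerate}[(i)]
\item $\sup_l\Var(\gamma_l,(0,\infty))<\infty$,
\item $\sup_l\|\gamma_l\|_p<\infty$,
\item $\sum_l|c_l|^{\mathfrak a}<\infty$.
\end{enumerate}
The model is the Wigner--von Neumann potential, which behaves like $-8\sin(2x)/x$ and has an embedded eigenvalue. By (i) and (ii), each $\gamma_l$ tends to $0$ and is bounded by its variation. Since $\sum|c_l|<\infty$, the function $V$ is bounded and tends to $0$.

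We recall some Floquet theory \cite{Wei}. The discriminant $\Delta(E)$ of
\begin{equation}\label{eq0}
-\varphi''+V_0\varphi=E\varphi
\end{equation}
is a nonconstant entire function. By Weyl's theorem $\sigma_\ess(H)=\{E\in\R:|\Delta(E)|\le2\}$. This set is a union of nondegenerate compact intervals, the bands, and on it the quasimomentum $k_E$ is given by $\Delta(E)=2\cos k_E$. At an interior point of $\sigma_\ess(H)$, either $|\Delta(E)|<2$ or the monodromy matrix is $\pm I$. In both cases \eqref{eq0} has a Floquet solution $\varphi$ linearly independent of $\bar\varphi$. After scaling it, and conjugating it if necessary, we have
\begin{equation}\label{floquet}
\varphi(x+1)=e^{ik}\varphi(x),\qquad \varphi'\bar\varphi-\varphi\bar\varphi'=i,\qquad k=\pm k_E.
\end{equation}

The object of study is
\[
S=\{E\in\Int\sigma_\ess(H):\text{\eqref{eq} has an unbounded solution}\}.
\]
Its relevance comes from a standard fact of subordinacy theory \cite{GP,Beh,Sto92,Sim}: for a uniformly locally integrable potential, $\mu$ and Lebesgue measure are mutually absolutely continuous on the set of energies at which all solutions are bounded.

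We number the theorems as Lukic and Ong do in \cite{LO}. Their main result consists of Theorems \ref{finite} and \ref{infinite}.

\begin{thm}\label{finite}
Suppose that the sum \eqref{V} is finite, and let $A=\{\phi_l\}$. If $E\in S$, then $2k_E$ or $-2k_E$ is congruent modulo $2\pi$ to a sum of $n$ elements of $A$, repetitions allowed, with $1\le n\le p-1$. Consequently each band contains at most finitely many eigenvalues, $H$ has no singular continuous spectrum, and $\sigma_{\mathrm{ac}}(H)=\sigma_\ess(H)$.
\end{thm}

In the other direction, the exceptional energies do occur.

\begin{thm}\label{embedded}
Let $A\subset\R$ be finite, with $0\in A=-A$. Let $E\in\R$ and $k\in\R\setminus\pi\Z$, with $2k$ congruent modulo $2\pi$ to a sum of at most $p-1$ elements of $A$. Let $\mathcal M$ be the set of real $V_0\in L^1(0,1)$ for which $\Delta(E)=2\cos k$. For every $V_0$ in a relatively open and dense subset of $\mathcal M$, there is a finite sum \eqref{V}, with frequencies in $A$ and obeying \textup{(i)} and \textup{(ii)}, such that $E$ is an eigenvalue of $H$.
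\end{thm}

With infinitely many frequencies, $S$ is still small.

\begin{thm}\label{infinite}
Under \textup{(i)--(iii)}, $S$ has Hausdorff dimension at most $(p-1)\mathfrak a$. On $\Int\sigma_\ess(H)\setminus S$, the measure $\mu$ and Lebesgue measure are mutually absolutely continuous, and $\sigma_{\mathrm{ac}}(H)=\sigma_\ess(H)$.
\end{thm}

These results extend work of Lukic \cite{L2,L3} for $V_0=0$ and of Kurasov and Naboko \cite{KN} in the $L^2$ case. There are analogues for Jacobi and CMV matrices \cite{LO2} and for Dirac operators \cite{Gwa}. The proof in \cite{LO}, like those in \cite{L2,L3,LO2}, repeatedly integrates by parts in expressions containing the unknown Pr\"ufer phase. This creates higher harmonics of that phase, and with them two doubly indexed families of coefficients. Symmetrized convolution identities are then needed to show that the small divisors of the higher harmonics are spurious. The zeroth harmonic requires a separate argument.

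We work instead with the Riccati equation $z'=iV(\varphi+z\bar\varphi)^2$, in which the solution $u$ does not appear. There are then no higher harmonics, no spurious divisors and no identities to prove. The zeroth harmonic is accounted for by the factor $1-|z|^2$ in Lemma \ref{riccati}. Integration by parts is replaced by the formula $\frac{d}{dx}\int_x^{x+1}f=f(x+1)-f(x)$, so periodic and decaying factors need not be separated.

The ingredients have precedents. The variable $\rho$ below is essentially the Pr\"ufer variable of Kiselev, Remling and Simon \cite{KRS}. The substitution $\rho\mapsto\rho+z\bar\rho$ is a near-identity transformation of the kind used by Harris and Lutz \cite{HL} and, to all orders for power-like amplitudes, by Burd and Karakulin \cite{BK}. Controlling solutions by an approximate solution of a Riccati equation is a classical idea (see for instance \cite{FS}), as is averaging over a period. The norm \eqref{norm} is modelled on the rotated bounded variation of \cite{L1} and on a condition of Stolz \cite{Sto91}. The recursion \eqref{rec} has the same quadratic shape as the one for the functions $h_J$ in \cite{L3}. The passage to $\mathfrak a$-th powers in the dimension estimate also comes from \cite{L3}.

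Sections \ref{s2}--\ref{s4} contain the whole proof of Theorems \ref{finite} and \ref{infinite}. Section \ref{s5} is a supplement which proves Theorem \ref{embedded}. We have stated that theorem for $E$ inside a band and for the frequency sets $\{0,\pm\alpha_1,\dots,\pm\alpha_K\}$ used in the construction of \cite[Section 5]{LO}. The genericity assumption made there on the frequencies turns out to be unnecessary.

\section{Preliminary lemmas}\label{s2}

Fix $E\in\Int\sigma_\ess(H)$, and let $\varphi$ and $k$ be as in \eqref{floquet}. Note that $\varphi$ is bounded.

\begin{lemma}\label{riccati}
Suppose that $z:[0,\infty)\to\C$ is locally absolutely continuous, that $z(x)\to0$ as $x\to\infty$, and that
\begin{equation}\label{r}
r:=z'-iV(\varphi+z\bar\varphi)^2
\end{equation}
is integrable. Then all solutions of \eqref{eq} are bounded.
\end{lemma}

\begin{proof}
Let $u$ be a nontrivial real solution and put $\rho=u'\varphi-u\varphi'$. By \eqref{eq}, \eqref{eq0} and \eqref{floquet}, $\rho$ never vanishes, $\rho'=Vu\varphi$, and $iu=\bar\rho\varphi-\rho\bar\varphi$. It is therefore enough to bound $\rho$. Set
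\[
\psi=\varphi+z\bar\varphi,\qquad G=\rho+z\bar\rho,\qquad D=1-|z|^2,\qquad \omega=iV\psi\bar\varphi .
\]
Then $G'=Vu\psi+z'\bar\rho$ and $D'=-2\re(\bar zz')$. Substitute $z'=iV\psi^2+r$ in both. Using $iu=\bar\rho\psi-G\bar\varphi$ in the first and $\bar z\psi=\bar\psi-D\bar\varphi$ in the second, we get
\begin{equation}\label{GD}
G'=\omega G+r\bar\rho,\qquad D'=2D\re\omega-2\re(r\bar z).
\end{equation}
For large $x$ we have $|z|\le\frac12$, hence $|\rho|\le2|G|$, and so
\[
\left|\left(\log\frac{|G|^2}{D}\right)'\right|=\left|2\re\frac{r\bar\rho}{G}+2\re\frac{r\bar z}{D}\right|\le6|r|.
\]
Thus $|G|^2/D$ is bounded near infinity, and so is $\rho$.
\end{proof}

To construct $z$ we must multiply oscillating functions and find approximate antiderivatives for them. For an integer $n\ge0$, a real $\alpha$ and a function $f$ on $(0,\infty)$, let
\begin{equation}\label{norm}
\|f\|_{n,\alpha}=\sup\bigl\{\|f\|_q:1\le q\le\infty,\ \tfrac1q\le\tfrac np\bigr\}+\|f(\cdot+1)-e^{i\alpha}f\|_1 .
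\end{equation}
This norm always dominates $\|f\|_\infty$, and it dominates $\|f\|_1$ when $n\ge p$. From \eqref{floquet}, (i), (ii) and the inequality $\|\gamma(\cdot+1)-\gamma\|_1\le\Var(\gamma,(0,\infty))$ we obtain
\begin{equation}\label{start}
\|\varphi\|_{0,k}=\|\bar\varphi\|_{0,-k}<\infty,\qquad \sup_l\|\beta_l\|_{1,-\phi_l}<\infty .
\end{equation}

\begin{lemma}\label{calculus}
\textup{(a)} $\|fg\|_{n+m,\alpha+\alpha'}\le\|f\|_{n,\alpha}\|g\|_{m,\alpha'}$.

\textup{(b)} If $e^{i\alpha}\ne1$ and
\[
(T_\alpha f)(x)=\frac1{e^{i\alpha}-1}\int_x^{x+1}f(t)\,dt,
\]
then $\|T_\alpha f\|_{n,\alpha}$ and $\|(T_\alpha f)'-f\|_1$ are both at most $\|f\|_{n,\alpha}/|e^{i\alpha}-1|$.
\end{lemma}

\begin{proof}
Write $f_+=f(\cdot+1)$. Part (a) follows from H\"older's inequality and
\[
f_+g_+-e^{i(\alpha+\alpha')}fg=(f_+-e^{i\alpha}f)g_++e^{i\alpha}f(g_+-e^{i\alpha'}g).
\]
In (b), the integral is an average of left translates of $f$, and left translation does not increase \eqref{norm}. This gives the first bound. The second holds because $(T_\alpha f)'-f=(f_+-e^{i\alpha}f)/(e^{i\alpha}-1)$.
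\end{proof}

\section{A recursion for the Riccati equation}\label{s3}

Discard the terms of \eqref{V} with $c_l=0$. For a word $w=l_1\dots l_n$ in the remaining indices, write
\[
|w|=n,\qquad c_w=c_{l_1}\cdots c_{l_n},\qquad \phi_w=\phi_{l_1}+\dots+\phi_{l_n},\qquad d_w=|e^{2ik}-e^{i\phi_w}|.
\]
The empty word has $c_\emptyset=1$ and $\phi_\emptyset=0$.

\begin{lemma}\label{main}
All solutions of \eqref{eq} are bounded if
\begin{equation}\label{small}
\sum_{0<|w|<p}\frac{|c_w|}{d_w^{\,p-1}}<\infty,
\end{equation}
where a term with $d_w=0$ counts as infinite.
\end{lemma}

\begin{proof}
We expand the Riccati equation in powers of the $c_l$ and stop before degree $p$. Put $\psi_\emptyset=\varphi$, and for $0<|w|<p$ define recursively
\begin{equation}\label{rec}
f_w=i\sum_{w=lst}\beta_l\psi_s\psi_t,\qquad z_w=T_{2k-\phi_w}f_w,\qquad \psi_w=z_w\bar\varphi .
\end{equation}
The sum is over the $|w|$ ways to write $w$ as its first letter $l$ followed by two possibly empty words $s$ and $t$. We claim that Lemma \ref{riccati} applies to
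\[
z=\sum_{0<|w|<p}c_wz_w .
\]

Let $M_w$ be the largest of the numbers $1$ and $1/d_v$, where $v$ runs over the nonempty blocks of consecutive letters of $w$. With implied constants independent of $w$,
\begin{gather}
\|f_w\|_{|w|,2k-\phi_w}\lesssim M_w^{|w|-1},\label{b1}\\
\|z_w\|_{|w|,2k-\phi_w}+\|z_w'-f_w\|_1+\|\psi_w\|_{|w|,k-\phi_w}\lesssim M_w^{|w|}.\label{b2}
\end{gather}
This follows by induction on $|w|$. Since $M_s,M_t\le M_w$, Lemma \ref{calculus}(a) and \eqref{start} give \eqref{b1} from the bounds on $\psi_s$ and $\psi_t$. By Lemma \ref{calculus}(b), passing from \eqref{b1} to \eqref{b2} costs a factor $1/d_w\le M_w$.

These bounds are summable against $|c_w|$. Indeed, $B=\sum_{|w|<p}|c_w|$ is finite, and a block $v$ of $w$ corresponds to a factorization $w=svt$, so
\begin{equation}\label{sum}
\sum_{|w|<p}|c_w|M_w^{p-1}\le B+B^2\sum_{0<|v|<p}\frac{|c_v|}{d_v^{\,p-1}}<\infty .
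\end{equation}
Hence $\sum c_wz_w$ and $\sum c_wf_w$ converge uniformly, and $\sum c_w(z_w'-f_w)$ converges in $L^1$. Therefore $z$ is locally absolutely continuous and $z'-\sum c_wf_w\in L^1$. Each $z_w$ tends to $0$ because $f_w\in L^p$, so $z$ tends to $0$.

Finally, $\varphi+z\bar\varphi=\sum_{|s|<p}c_s\psi_s$, and so
\[
iV(\varphi+z\bar\varphi)^2=i\sum_l\sum_{|s|,|t|<p}c_lc_sc_t\,\beta_l\psi_s\psi_t .
\]
By \eqref{rec}, the terms with $1+|s|+|t|<p$ add up to $\sum c_wf_w$. For every other term, Lemma \ref{calculus}(a) gives $\|\beta_l\psi_s\psi_t\|_1\lesssim M_s^{p-1}M_t^{p-1}$, so the sum of those terms is integrable by \eqref{sum}. Thus \eqref{r} is integrable.
\end{proof}

\section{Proofs of Theorems \ref{finite} and \ref{infinite}}\label{s4}

It remains to see how often \eqref{small} fails. For this we use a classical fact of potential theory, whose proof we include.

\begin{lemma}\label{dimension}
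Let $\nu$ be a finite positive measure on the unit circle $\mathbb T$, and let $t>0$. Then the set $Z=\{\zeta\in\mathbb T:\int|\zeta-\xi|^{-t}\,d\nu(\xi)=\infty\}$ has Hausdorff dimension at most $t$.
\end{lemma}

\begin{proof}
Fix $s>t$. For each $j\ge2$, cut $\mathbb T$ into $2^j$ equal half-open arcs. Call an arc heavy if it and its two neighbours have total mass greater than $2^{-js}$. There are at most $3\nu(\mathbb T)2^{js}$ heavy arcs of level $j$. Since $\sum_j2^{js}2^{-js'}<\infty$ for all $s'>s$, the points lying in infinitely many heavy arcs form a set of dimension at most $s$. Any other point $\zeta$ has $\nu\{\xi:|\xi-\zeta|\le2^{-j}\}\le2^{-js}$ for all large $j$. As $\sum_j2^{jt}2^{-js}<\infty$, such a point is not in $Z$. Now let $s\downarrow t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Apply Lemma \ref{dimension} with $t=(p-1)\mathfrak a$ and
\[
\nu=\sum_{0<|w|<p}|c_w|^{\mathfrak a}\,\delta_{e^{i\phi_w}},
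\]
which is finite by (iii). If $e^{2ik}\notin Z$, then the $\mathfrak a$-th powers of the terms in \eqref{small} are summable. Since $\mathfrak a<1$, so are the terms themselves. By Lemma \ref{main}, every $E\in S$ therefore satisfies
\[
\Delta(E)^2=2+2\re e^{2ik}\in2+2\re Z,
\]
and the last set has dimension at most $t$. Apart from the countably many critical points of $\Delta^2$, the real line is a countable union of intervals on which $\Delta^2$ is bi-Lipschitz. Hence $\dim_HS\le t$.

The statement about $\mu$ is the subordinacy result quoted in the introduction. Since $t<1$, the set $S$ is Lebesgue null. So the absolutely continuous part of $\mu$ gives positive mass to every open subinterval of a band, and $\sigma_{\mathrm{ac}}(H)=\sigma_\ess(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Now \eqref{small} is a finite sum. It can fail only if some $d_w$ vanishes, that is, if $2k\equiv\phi_w\pmod{2\pi}$ with $0<|w|<p$. This is the first assertion. It allows only finitely many values of $\Delta(E)$, so $S$ meets each band in a finite set. On each band the singular part of $\mu$ is carried by this finite set and the two endpoints, and outside the bands the spectrum is discrete. The equality $\sigma_{\mathrm{ac}}(H)=\sigma_\ess(H)$ is a case of Theorem \ref{infinite}.
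\end{proof}

\section{Embedded eigenvalues}\label{s5}

Assume the hypotheses of Theorem \ref{embedded}. A solution $\varphi$ normalized as in \eqref{floquet} has no zeros, and we make it unique by requiring $\varphi(0)>0$. The monodromy matrix has simple eigenvalues, so $\varphi\in C^1[0,1]$ depends continuously on $V_0\in\mathcal M$. In particular its multiplier, which is $e^{ik}$ or $e^{-ik}$, is locally constant. The hypotheses are symmetric under $k\mapsto-k$, so we may replace $\mathcal M$ by the part on which the multiplier is $e^{ik}$.

Let $n$ be the least integer such that some sum $s$ of $n$ elements of $A$ is congruent to $2k$ modulo $2\pi$. Then $1\le n<p$ and $s\ne0$. We first identify the obstruction that the Riccati equation meets at order $n$.

Say that a bounded function $f$ on $\R$ has \emph{phase} $\alpha$ if $f(x+1)=e^{i\alpha}f(x)$. Let $\mathcal B$ be the algebra of finite sums of such functions. Each $f\in\mathcal B$ has a mean $\langle f\rangle=\lim_{L\to\infty}L^{-1}\int_0^Lf$, to which only the periodic summand contributes. Moreover, $f-\langle f\rangle$ has a unique antiderivative $Jf\in\mathcal B$ of mean zero. The operator $J$ preserves phases, and it equals $T_\alpha$ on functions of phase $\alpha\notin2\pi\Z$.

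Let $X=(X_0,X_1,X_2)$ be a triple of functions with phases $2k,0,-2k$, which we identify with its restriction in $L^\infty(0,1)^3$. The Riccati equation corresponds to $X_\varphi=(\varphi^2,|\varphi|^2,\bar\varphi^2)$. Let $P(x)=\sum_{\alpha\in A}e^{-i\alpha x}$, a real function. For a parameter $\varepsilon$ and real constants $v_1,\dots,v_n$, put
\begin{equation}\label{ansatz}
V=\varepsilon P'+\sum_{j=1}^nv_j\varepsilon^j,\qquad z=\sum_{j=1}^nz_j\varepsilon^j,\qquad z_j=Jf_j,
\end{equation}
where $f_j$ is the coefficient of $\varepsilon^j$ in $iV(X_0+2X_1z+X_2z^2)$. This is a recursive definition, as $f_j$ involves only $z_1,\dots,z_{j-1}$ and $v_1,\dots,v_j$.

By induction, each term of $f_j$ has phase $2k$ minus a sum of at most $j$ elements of $A$, and of fewer than $j$ elements if the term contains one of $v_1,\dots,v_j$. By the minimality of $n$, we have $\langle f_j\rangle=0$ for $j<n$, and the number $\Lambda(X):=\langle f_n\rangle$ does not depend on $v_1,\dots,v_n$. Thus, uniformly in $x$ as $\varepsilon\to0$,
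\begin{equation}\label{formal}
\sum_{j=1}^nz_j'\varepsilon^j=iV(X_0+2X_1z+X_2z^2)-\Lambda(X)\varepsilon^n+O(\varepsilon^{n+1}).
\end{equation}

\begin{lemma}\label{eigenvalue}
If $\Lambda=\Lambda(X_\varphi)\ne0$, then $E$ is an eigenvalue of $H$ for some $V$ of the kind described in Theorem \ref{embedded}.
\end{lemma}

\begin{proof}
We use \eqref{ansatz} with $X=X_\varphi$, and the notation of the proof of Lemma \ref{riccati}. The identities \eqref{GD} do not require $r$ to be integrable. For $1\le j\le n$, the coefficient of $\varepsilon^j$ in $\im\omega=V\re(|\varphi|^2+z\bar\varphi^2)$ is $v_j|\varphi|^2$ plus an element of $\mathcal B$ that depends only on $v_1,\dots,v_{j-1}$. Choose $v_1,\dots,v_n$ in turn so that these coefficients have mean zero.

Now let $\varepsilon=(|\Lambda|(1+x))^{-1/n}$. Since $n<p$, the potential $V$ has the required form. With $\lambda=\Lambda/|\Lambda|$, equation \eqref{formal} gives
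\[
z=O(x^{-1/n}),\qquad r=-\lambda x^{-1}+O(x^{-1-1/n}).
\]
The improper integral $\Omega(x)=\int_x^\infty\omega$ converges and is $O(x^{-1/n})$. For its imaginary part, this follows from the choice of the $v_j$ and an integration by parts. For its real part, it follows from the second identity in \eqref{GD}. By the first identity in \eqref{GD}, the function $Y=e^\Omega G$ satisfies
\[
Y'=e^\Omega r\bar\rho=-\lambda x^{-1}\bar Y+O(x^{-1-1/n})|Y| .
\]
For large $x$ this is a real-linear system in $\C=\R^2$, equivalent to \eqref{eq}.

In the variable $t=\log x$ the system reads $dY/dt=(R+Q(t))Y$, where $Q$ is integrable and $R:Y\mapsto-\lambda\bar Y$ is a reflection. Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL} states that if $R$ is constant with simple eigenvalues and $Q$ is integrable, then for each eigenvalue $\kappa$ there is a solution such that $e^{-\kappa t}Y$ tends to a corresponding eigenvector. Taking $\kappa=-1$, we obtain a nontrivial real solution $u=O(1/x)$ of \eqref{eq}.

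To meet the boundary condition, add $\tau\chi_{(0,1)}$ to $V$, which is an admissible term of frequency $0$. Keep $u$ unchanged on $[1,\infty)$ and continue it to $0$ as a solution. Its Pr\"ufer angle at $0$ is continuous in $\tau$. The angle is unbounded as $\tau\to-\infty$, because the number of zeros in $(0,1)$ tends to infinity. Hence it takes every value modulo $\pi$.
\end{proof}

\begin{lemma}\label{generic}
The set of $V_0$ with $\Lambda(X_\varphi)\ne0$ is open and dense in $\mathcal M$.
\end{lemma}

\begin{proof}
We may take all $v_j=0$. Then $\Lambda$ is a continuous homogeneous polynomial of degree $n$ on $L^\infty(0,1)^3$, which proves openness. It is also continuous along weak-$*$ convergent sequences. Indeed, on functions of a fixed phase $J$ turns weak-$*$ convergence into uniform convergence, and each term of $f_j$ is one entry of $X$ multiplied by $iP'$ and by at most two of $z_1,\dots,z_{j-1}$.

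There is one triple for which $\Lambda$ is easy to compute. For $X=(e^{isx},1,0)$ and constant $\varepsilon$, equation \eqref{formal} becomes
\[
(ze^{-2i\varepsilon P})'=i\varepsilon P'e^{isx}e^{-2i\varepsilon P}-\Lambda(X)\varepsilon^n+O(\varepsilon^{n+1}).
\]
Taking the mean of the coefficient of $\varepsilon^n$ and integrating by parts, we find
\begin{equation}\label{nonzero}
\Lambda(e^{isx},1,0)=\frac{(-2i)^{n-1}s}{n!}\,\langle e^{isx}P^n\rangle\ne0,
\end{equation}
because $\langle e^{isx}P^n\rangle$ counts the $n$-tuples in $A$ with sum $s$. Suppose now that $\Lambda(X_\varphi)$ vanishes in a neighbourhood of some $V_0\in\mathcal M$. We enlarge the zero set of $\Lambda$ in three steps, until it contradicts \eqref{nonzero}.

\emph{Step 1.} By \eqref{floquet}, $\varphi=(2\vartheta')^{-1/2}e^{i\vartheta}$, where $\vartheta$ belongs to the convex set
\[
\Theta=\{\vartheta\in W^{3,1}_{\mathrm{loc}}(\R):\vartheta(0)=0,\ \vartheta'>0,\ \vartheta(x+1)=\vartheta(x)+K\}
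\]
for some $K>0$ congruent to $k$ modulo $2\pi$. Conversely, each $\vartheta\in\Theta$ defines such a $\varphi$. The potential $E+\varphi''/\varphi$ is then real, lies in $\mathcal M$, and depends continuously on $\vartheta$. Write $U_\vartheta=(e^{2i\vartheta},1,e^{-2i\vartheta})$, so that $X_\varphi=U_\vartheta/(2\vartheta')$. The function $\Lambda(U_\vartheta/\vartheta')$ is real-analytic along segments in $\Theta$ and vanishes near one point. Hence it vanishes on all of $\Theta$.

\emph{Step 2.} Given a smooth $\vartheta\in\Theta$, choose $0<m<\min\vartheta'$ and put $\sigma=(\vartheta'^2-m^2)^{1/2}$. For large integers $N$, the functions $\vartheta_N=\vartheta+\sigma\sin(2\pi Nx)/(2\pi N)$ lie in $\Theta$. They tend to $\vartheta$ uniformly, while $1/\vartheta_N'$ tends weak-$*$ to
\[
\frac1{2\pi}\int_0^{2\pi}\frac{dy}{\vartheta'+\sigma\cos y}=\frac1m .
\]
By Step 1 and homogeneity, $\Lambda(U_\vartheta)=0$.

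\emph{Step 3.} For real $\eta_1,\eta_2\in C_c^\infty(0,1)$, the entire function
\[
(t_1,t_2)\mapsto\Lambda(U_{Kx+t_1\eta_1+t_2\eta_2})
\]
vanishes for small real $t_1,t_2$ by Step 2. Hence it vanishes at $(1,i)$. By bounded pointwise approximation, $\Lambda(U_\vartheta)=0$ for every continuous $\vartheta:[0,1]\to\C$. Equivalently, $\Lambda(g,1,1/g)=0$ for every continuous $g$ on $[0,1]$ without zeros. Take $g=e^{isx}(1+2e^{2\pi iNx})$ and let $N\to\infty$. Then $g\to e^{isx}$ weak-$*$. Also $1/g\to0$ weak-$*$, because $1/(1+2\zeta)$ has mean zero on the unit circle. So $\Lambda(e^{isx},1,0)=0$, contrary to \eqref{nonzero}.
\end{proof}

Lemmas \ref{eigenvalue} and \ref{generic} together prove Theorem \ref{embedded}.

\end{document}
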